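# Infinite competing particle systems with jumps: invariant distributions and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinitely many particles on the real line driven by Lévy processes whose drifts, volatilities and jump measures depend on the ranks of the particles. We assume that the jumps have an exponential moment and that the coefficients are the same for all but finitely many ranks. On a natural space of configurations of at most exponential growth we determine all invariant distributions of the gap process. They are the mixtures of a family $(\pi_a)$ indexed by an explicit interval. Moreover, the gaps converge in law to $\pi_a$ from every initial configuration with $(\log k)/y_k\to a$. For the class of jumps considered, this settles questions on existence, uniqueness and convergence raised by Shkolnikov.

## 1. Introduction

Particle systems with rank-dependent dynamics describe the logarithmic capitalizations of the firms in an equity market [4], and related evolutions in discrete time appear in the theory of spin glasses [9]. In both settings one is interested in the configuration seen from the extreme particle. For infinitely many Brownian particles with equal volatilities, a family of invariant distributions of this configuration is known in closed form [8, 12]. Shkolnikov [13] introduced systems in which the particles also jump. He constructed the infinite system and left open the existence and uniqueness of its invariant distributions, as well as the convergence to them. The present paper answers these questions on the whole line when the jumps have an exponential moment.

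Let $G_1,G_2,\ldots$ be independent Lévy processes of the form
$$G_k(t)=\delta_kt+\sigma_kB_k(t)+L_k(t).$$
Here $B_k$ is a standard Brownian motion and $L_k$ is a centered compound Poisson process with Lévy measure $\nu_k$. The particle which currently has rank $k$ from the left is driven by $G_k$. We write $Y_1(t)\le Y_2(t)\le\cdots$ for the ranked positions, which are constructed in Sections 2.1 and 3.1. The gap process is
$$Z(t)=\big(Y_k(t)-Y_1(t)\big)_{k\ge1}.$$

**Assumption 1.1.** (a) All $\sigma_k$ are positive, and $\int e^{\lambda_0|\xi|}\nu_k(d\xi)<\infty$ for some $\lambda_0>0$ and all $k$.

(b) There is an $M\ge1$ such that $(\delta_k,\sigma_k,\nu_k)=(0,\sigma,\nu)$ for all $k>M$.

A common drift does not affect the gaps, so the value $0$ in (b) is only a normalization. Let $G$ be a process with the law of $G_{M+1}$. We set
$$\psi_k(\lambda)=\log\mathbb E e^{-\lambda G_k(1)},\qquad \psi=\psi_{M+1},\qquad a^*=\sup\{\lambda:\max_k\psi_k(\lambda)<\infty\}\in(0,\infty].$$
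The state space is $W=\bigcup_{0<\lambda<a^*}W_\lambda$, where
$$W_\lambda=\Big\{y_1\le y_2\le\cdots\ :\ \Phi_\lambda(y):=\sum_ke^{-\lambda y_k}<\infty\Big\}.$$
We say that $y$ has *growth rate* $a$ if $(\log k)/y_k\to a$. Finally, let $S_k=\delta_1+\cdots+\delta_k$, let $v(a)=-\psi(a)/a$ with $v(0)=0$, and put
$$I=\{a\in[0,a^*):\ S_k>k\,v(a)\text{ for all }k\ge1\}.$$

Our results are the following two theorems.

**Theorem 1.2 (Invariant distributions).** (a) *For every $a\in I$ the gap process has exactly one invariant distribution $\pi_a$ concentrated on configurations of growth rate $a$.*

(b) *The invariant distributions of the gap process on $W$ are precisely the mixtures $\int_I\pi_a\,m(da)$, and the probability measure $m$ is unique. In particular, an invariant distribution on $W$ exists if and only if $I\neq\emptyset$.*

**Theorem 1.3 (Convergence).** *Suppose that $Y(0)=y$ has growth rate $a\in I$. Then $Z(t)$ converges in law to $\pi_a$ in the product topology, and $Y_1(t)/t\to v(a)$ in probability. If $a>0$, then $Y(t)-\ell(t)$ converges in law for a deterministic function $\ell$.*

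Heuristically, $v(a)$ is the velocity at which independent particles transport the density $e^{ax}$. The ratio $S_k/k$ is the velocity of the lowest $k$ particles when they are left alone. The definition of $I$ says that no such group can escape to the left.

Since $v$ is decreasing, $I$ is an interval. It is nonempty whenever $a^*=\infty$, for instance for bounded or Gaussian jumps. If all $S_k$ are positive, then $I=[0,a^*)$. In that case the gaps converge to $\pi_0$ from every configuration with $\liminf y_k/k>0$, which is the class considered in [13].

The closest earlier work with jumps concerns finitely many particles. Barnes and Sarantsev [5] improved the stability condition of [13] and allowed rank-dependent jump measures. Their simulations indicate that the stationary gaps are neither exponential nor independent. They regarded the lack of a formula as the obstacle to treating infinite systems.

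Without jumps and with unit volatilities, $\pi_a$ is the law of Pal and Pitman [8] and Sarantsev and Tsai [12], under which the consecutive gaps are independent and exponential with rates $2S_k+ka$. For the infinite Atlas model, convergence to $\pi_0$ was proved under conditions on the initial gaps in [10] and [6]. Convergence of time averages was obtained in [2], where for $a>0$ the initial gaps are close to a sample from $\pi_a$. Banerjee and Budhiraja [3] showed that these laws are extremal and asked whether their mixtures exhaust the invariant distributions. Theorem 1.2 includes an affirmative answer on $W$ for finitely many nonzero drifts. For independent particles, a classification was given by Ruzmaikina and Aizenman [9].

The Brownian results rely on the product formula and on the fact that the dynamics preserves the order of the gaps [11]. Neither is available here. For example, a unit jump of the left one of two particles turns the gaps $0$ and $1$ into $1$ and $0$. We use three substitutes.

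- The order of the gaps is preserved up to an additive error. The error is at most the largest jump and does not accumulate (Lemma 2.1).
- The logarithm of the particle counting function is almost convex at every scale, whatever the initial condition (Lemma 3.3). This gives tightness and the existence of growth rates.
- A smoothed minimum of the configuration has an explicit drift. Together with the first fact, this forces two systems of velocity zero to be almost translates of each other (Proposition 4.1).

Synchronous couplings and truncations are used as in [10, 11, 6, 2], and the comparison with the mean profile of independent particles is in the spirit of [9]. Lemma 2.2 is an instance of the coupling by change of measure of [1]. We do not treat heavy-tailed jumps, configurations outside $W$, or the system on the half-line.

Section 2 deals with finite systems. In Section 3 we construct the infinite system and compare it with independent particles. The theorems are proved in Section 4. Unless stated otherwise, the constants $C,c>0$ depend only on the coefficients, and never on the number of particles.

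## 2. Systems of finitely many particles

### 2.1. Construction and comparison of the processes

For an ordered vector $y\in\mathbb R^N$, let $\Theta_{i,\xi}y$ be obtained by adding $\xi$ to $y_i$ and reordering. The *$N$-system* started from $y$ is the ordered process
$$Y_k(t)=y_k+G_k(t)+A_{k-1}(t)-A_k(t),\qquad A_0=A_N=0,\tag{2.1}$$
defined as follows. Between the jumps of $G_1,\ldots,G_N$, each $A_k$ is continuous and nondecreasing and grows only when $Y_k=Y_{k+1}$. This is normal reflection in a convex cone, which has a unique solution [14]. When $G_i$ jumps by $\xi$, we set $Y(t)=\Theta_{i,\xi}Y(t-)$. Reordering lowers partial sums, so $A_k$ is nondecreasing throughout, and
$$\sum_{j\le k}Y_j(t)=\sum_{j\le k}\big(y_j+G_j(t)\big)-A_k(t).\tag{2.2}$$
This is the process of ranked positions of the systems in [13, 5]; see [13, Lemma 2.1]. In particular, if the $G_k$ have the same law, then $Y$ has the law of the order statistics of independent Lévy processes.

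Let $\mathcal L_k$ and $\mathcal L$ be the generators of $G_k$ and $G$. Reflection and reordering do not change a smooth symmetric function $f$. Hence $f(Y)$ has drift $\mathcal Af(Y)$, where $\mathcal A=\sum_k\mathcal L_k$ and $\mathcal L_k$ acts on the $k$th coordinate. Upper bounds on drifts below allow for an additional nonincreasing term.

**Lemma 2.1.** *Let $Y,Y'$ be $N$-systems with the same driving processes, started from $y,y'$. Let $J(t)$ be the largest absolute jump of $G_1,\ldots,G_N$ in $[0,t]$.*

(a) *If $y\le y'$, then $Y\le Y'$. Consequently, $\|Y(t)-Y'(t)\|_\infty\le\|y-y'\|_\infty$ for all $y,y'$.*

(b) *If $y'_k-y_k$ is nondecreasing in $k$, then $D=Y'-Y$ satisfies $D_k(t)\le D_j(t)+J(t)$ for all $k<j$.*

(c) *Let $Y^n$ be the $n$-system started from $(y_1,\ldots,y_n)$, where $n\le N$. Then $Y_k\le Y_k^n$ for $k\le n$, and $Y_n-Y_1\le Y^n_n-Y^n_1+J$. If $U$ is the system driven by $G_{M+1},\ldots,G_N$ and started from $(y_{M+1},\ldots,y_N)$, then $Y_{M+k}\ge U_k$.*

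*Proof.* (1) We first reduce the reflection to the maps $\Theta_{i,\xi}$. On an interval without jumps, approximate the driving path within $\varepsilon$ by a step function $g^\varepsilon$ which moves one coordinate at a time, by at most $\varepsilon$. Apply the corresponding maps and define $A^\varepsilon_k$ by (2.1). When $A_k^\varepsilon$ increases, the resulting $k$th gap is at most $\varepsilon$. Hence $2A_k^\varepsilon(t)$ is within $\varepsilon$ of
$$\sup_{s\le t}\big(A^\varepsilon_{k-1}(s)+A^\varepsilon_{k+1}(s)+g_k^\varepsilon(s)-g_{k+1}^\varepsilon(s)+y_k-y_{k+1}\big)^+.$$
The reflected process satisfies the analogous relation without error, as in [7]. The uniform distances $e_k=\|A_k^\varepsilon-A_k\|_\infty$ therefore obey $2e_k\le e_{k-1}+e_{k+1}+3\varepsilon$ with $e_0=e_N=0$. This gives $e_k\le N^2\varepsilon$. Since each $\Theta_{i,\xi}$ is monotone and commutes with translations, (a) follows.

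(2) For (b) it suffices to show that, if $r\ge|\xi|$, the property
$$y_j-y_k\le y'_j-y'_k+r\quad\text{for all }k\le j\tag{2.3}$$
passes to $w=\Theta_{i,\xi}y$ and $w'=\Theta_{i,\xi}y'$. By reflecting the line we may assume $\xi>0$. Then $w_k=y_k$ for $k<i$, and
$$w_k=\operatorname{med}(y_k,\ y_i+\xi,\ y_{k+1})\qquad\text{for }k\ge i,$$
where med is the median and $y_{N+1}=\infty$. Let $k<j$. If $j<i$, nothing changes. If $k<i\le j$, then $w_j-w_k$ is the median of $y_j-y_k$, $y_i-y_k+\xi$ and $y_{j+1}-y_k$, and we apply (2.3) to each entry.

Now let $i\le k$. We may assume $w_j-w_k>r$. Then $w_j>y_i+\xi$, so that $w_j=y_j$. Thus
$$w_j-w_k=\operatorname{med}(y_j-y_k,\ y_j-y_i-\xi,\ y_j-y_{k+1})\le y'_j-w'_k+r\le w_j'-w_k'+r.$$

(3) For (c), move the top $N-n$ initial positions far to the right, or the lowest $M$ far to the left. If the shift is large enough, the two groups do not meet before time $t$. It remains to apply (a) and (b). ∎

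**Lemma 2.2.** *The laws at time $t$ of the $N$-systems started from $y$ and $y'$ are at total variation distance at most $C\|y-y'\|_2/\sqrt t$.*

*Proof.* Give $Y'$ the additional drift $h(s)=(Y(s)-Y'(s))/(t-s)$ on $[0,t)$. Reflection and reordering do not increase Euclidean distances, so
$$\|Y(s)-Y'(s)\|_2\le(1-s/t)\|y-y'\|_2.$$
Hence $Y'(t)=Y(t)$ almost surely and $\|h\|_2\le\|y-y'\|_2/t$. Girsanov's theorem, applied conditionally on the jumps, removes $h$ at a relative entropy of at most $\|y-y'\|_2^2/(2t\min_k\sigma_k^2)$. Pinsker's inequality completes the proof. ∎

### 2.2. Estimates uniform in the number of particles

For $0<\mu\le\lambda_0/4$ define the smoothed minimum and its gradient by
$$m_\mu(y)=-\mu^{-1}\log\Phi_\mu(y),\qquad q_k=q_k^\mu(y)=e^{-\mu y_k}/\Phi_\mu(y).$$
The drift of $\Phi_\mu$ is $\Phi_\mu\sum_k q_k\psi_k(\mu)$. A jump $\xi$ at rank $k$ multiplies $\Phi_\mu$ by $1+q_k(e^{-\mu\xi}-1)$, which lies between $e^{-\mu|\xi|}$ and $e^{\mu|\xi|}$. The Itô correction for $\log\Phi_\mu$ is therefore $O(\mu^2\sum_k q_k^2)=O(\mu^2q_1)$. Since $\psi_k(\mu)=\psi(\mu)-\delta_k\mu+O(\mu^2)1_{\{k\le M\}}$, we obtain
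$$\mathcal Am_\mu=v(\mu)+\sum_{k\le M}\delta_kq_k+O(\mu q_1).\tag{2.4}$$

For the rest of this section we assume that all $S_k$ are positive. Put $\gamma=S_M$ and $s_*=\min_kS_k$. Summation by parts gives $\sum_k\delta_kq_k\ge s_*q_1$. Fix an integer $n_0\ge\max(2,M\gamma/s_*,4/\lambda_0)$. For $n\ge n_0$ we have $S_j-j\gamma/n\ge\gamma/n$ for $1\le j<n$. Summing by parts again, we find that
$$\sum_{k\le n}\delta_kr_k\le\frac\gamma n\Big(\sum_{k\le n}r_k-(r_n-r_1)\Big)\qquad\text{if }r_1\le\cdots\le r_n.\tag{2.5}$$

**Lemma 2.3.** *Let $n_0\le n\le N$.*

(a) $\displaystyle\mathbb E\sup_{s\le t}\|Y(s)-y\|_\infty\le2(y_n-y_1)+Cn\log N+Ct/n.$

(b) *There is a $c_1>0$ such that the following holds for $\mu=c_1n^{-2}$ and $0<\theta\le1$. If $Q=\Phi_\mu(Y)\sum_{k\le n}e^{\mu Y_k}$, then $Q^\theta$ has drift at most $\theta\mu\Gamma Q^\theta$, where*
$$\Gamma=\frac\gamma n\Big(\sum_{k>n}q_k-\frac{1-e^{-\mu(Y_n-Y_1)}}n+\frac1{8n}\Big).$$
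*In particular, $\Gamma\le C$ always, and $\Gamma\le-\gamma/(8n^2)$ whenever*
$$Y_n-Y_1\ge1/\mu\quad\text{and}\quad\sum_{k>n}q_k\le1/(4n).\tag{2.6}$$

*Proof.* (a) By Lemma 2.1(a), replacing each $y_k$ by $\max(y_k,y_n)$ costs at most $2(y_n-y_1)$. So assume $y_1=\cdots=y_n$, and let $V=\sum_k\cosh((Y_k-y_k)/n)$. Since $y$ is ordered and $\cosh$ is convex, reflection and reordering decrease $V$.

The numbers $\sinh((Y_k-y_k)/n)$ are nondecreasing in $k\le n$. By (2.5), the drifts $\delta_k$ contribute at most $\gamma n^{-2}V$ to the drift of $V$. The second order terms contribute at most $Cn^{-2}V$. The maximal inequality for nonnegative supermartingales now gives
$$\mathbb P\Big(\sup_{s\le t}\|Y(s)-y\|_\infty>x\Big)\le2Ne^{Ct/n^2-x/n},$$
and we integrate in $x$.

(b) Reflection and reordering preserve the first factor of $Q$ and decrease the second. Put $q_k^+=e^{\mu Y_k}/\sum_{j\le n}e^{\mu Y_j}$. Write $Q$ as a sum of terms $e^{\mu(Y_j-Y_k)}$, and use $\psi_k(\mu)+\psi_k(-\mu)\ge0$ for the terms with $j=k$. The drift of $Q$ is then at most
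$$Q\Big(\sum_{j\le n}q_j^+\psi_j(-\mu)+\sum_kq_k\psi_k(\mu)\Big)\le\mu Q\Big(\sum_{k\le n}\delta_k(q_k^+-q_k)+C\mu\Big).$$
Apply (2.5) to $r=q^+-q$. Here $\sum_{k\le n}r_k=\sum_{k>n}q_k$, and $r_n-r_1\ge q_n^+-q_1^+\ge(1-e^{-\mu(Y_n-Y_1)})/n$. Choosing $c_1$ small proves the claim for $\theta=1$. The general case follows by concavity. ∎

For $N=n=n_0$, the variable $Q$ is bounded when (2.6) fails, so $\sup_t\mathbb EQ(t)\le Q(0)+C$. Together with Lemma 2.1(c), this shows for every $N\ge n_0$ that
$$\mathbb P\big(Y_M(t)-Y_1(t)>x+J(t)\big)\le Ce^{c(y_{n_0}-y_1)}e^{-cx}.\tag{2.7}$$

## 3. Systems of infinitely many particles

### 3.1. Existence of the processes and truncation

We extend finite configurations by $+\infty$ and use the metric $d_\lambda(y,y')=\sum_k|e^{-\lambda y_k}-e^{-\lambda y_k'}|$, where $0<\lambda<a^*$. Let $Y\le Y'$ be finite systems with the same driving processes, possibly of different sizes. Then $d_\lambda(Y,Y')=\Phi_\lambda(Y)-\Phi_\lambda(Y')$ has drift
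$$\sum_k\psi_k(\lambda)\big(e^{-\lambda Y_k}-e^{-\lambda Y'_k}\big)\le C_\lambda d_\lambda(Y,Y').$$
Hence, for $y\in W_\lambda$, the truncations $Y^N$ decrease to a $W_\lambda$-valued process $Y$, and they converge in $d_\lambda$ locally uniformly in time. We take $Y$ as the definition of the infinite system. In the setting of [13] it is the ranked version of the process in [13, Proposition 3.1], where a particle moves independently until it first reaches one of the lowest ranks.

Comparing with the systems started from $y\wedge y'$ and $y\vee y'$, we get
$$\mathbb E\,d_\lambda(Y(t),Y'(t))\le e^{C_\lambda t}d_\lambda(y,y').$$
Thus $Y$ and $Z$ are Markov processes whose semigroups preserve the bounded continuous functions on $W_\lambda$. Equations (2.1) and (2.2), Lemma 2.1(a), Lemma 2.2 and the inequality $Y_{M+k}\ge U_k$ pass to the limit.

We will use the following criterion. A family of random configurations is tight in $W_\lambda$ if each coordinate is tight and $\Phi_{\lambda'}$ is tight for some $\lambda'<\lambda$. Indeed, $\Phi_{\lambda'}(y)\le K$ implies $e^{-\lambda y_k}\le(K/k)^{\lambda/\lambda'}$.

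The next lemma shows that distant particles act on the lowest ones only on a diffusive time scale.

**Lemma 3.1.** *Let $Y$ be a finite or infinite system, $M\le K\le n$, $x\in\mathbb R$ and $0<\lambda\le\lambda_0/2$. Then*
$$\mathbb E\Big[\sum_{k\le K}\big(Y^n_k(t)-Y_k(t)\big);\ \sup_{s\le t}Y_K^n(s)\le x\Big]\le\frac C\lambda e^{C\lambda^2t}\sum_{k>n}e^{-\lambda(y_k-x)}.$$

*Proof.* We may assume that $Y$ is finite. Fix a smooth positive function $w_0$ which equals $1$ on $(-\infty,0]$ and $e^{-z}$ for $z\ge1$. Put $w(z)=w_0(\lambda(z-x))$ and $\phi(z)=\int_z^\infty w$. Since $|w_0''(z+r)|\le Ce^{|r|}w_0(z)$, we have $\mathcal L_kw\le\delta_kw'+C\lambda^2w$.

The nonnegative process $V=\sum_k(\phi(Y_k)-\phi(Y_k^n))$ has drift $\sum_k\int_{Y_k}^{Y_k^n}\mathcal L_kw$. As long as $Y_K^n\le x$, the terms $\delta_kw'$ vanish, because $w'=0$ below $x$ and $\delta_k=0$ for $k>M$. Hence $e^{-C\lambda^2t}V$, stopped when $Y_K^n$ exceeds $x$, is a supermartingale. On the event in the lemma, $V(t)$ dominates the sum to be estimated. Finally, $V(0)=\sum_{k>n}\phi(y_k)\le C\lambda^{-1}\sum_{k>n}e^{-\lambda(y_k-x)}$. ∎

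### 3.2. Comparison with independent particles

In this section the system may be finite or infinite. We introduce the counting function and its mean for independent particles,
$$H_t(x)=\#\{k:Y_k(t)\le x\},\qquad F_t(x)=\sum_k\mathbb P(y_k+G(t)\le x).$$
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,-\varepsilon]$ and $\chi=0$ on $[0,\infty)$. The smoothed versions are
$$H^\chi_t(x)=\sum_k\chi(Y_k(t)-x),\qquad F_t^\chi(x)=\sum_k\mathbb E\chi(y_k+G(t)-x).$$
Note that $H_t(x-\varepsilon)\le H_t^\chi(x)\le H_t(x)$. By Markov's inequality,
$$F_t(x)\le\Phi_\lambda(y)e^{\lambda x+\psi(\lambda)t}.\tag{3.1}$$
For $R\ge0$, the functions $R+F_t$ and $R+F_t^\chi$ are convolutions of nonnegative functions with the Gaussian density of variance $\sigma^2t$. After multiplication by $e^{x^2/(2\sigma^2t)}$ they become Laplace transforms, which are log-convex. Thus
$$\big(\log(R+F_t)\big)''\ge-\frac1{\sigma^2t},\qquad\big(\log(R+F^\chi_t)\big)''\ge-\frac1{\sigma^2t}.\tag{3.2}$$

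**Lemma 3.2.** *For $0<\mu\le\lambda_0/2$ we have $\mathbb E|H_t^\chi(x)-F_t^\chi(x)|\le2M+2F_t^\chi(x)^{1/2}+\mathcal E$, where*
$$\mathcal E=C_\chi\min\Big(\sqrt t,\ \int_0^te^{\psi(\mu)(t-s)}\,\mathbb Ee^{-\mu(Y_1(s)-x)}\,ds\Big).$$

*Proof.* By monotone convergence we may assume that the system is finite. Lemma 2.1(c) gives $H_t^\chi(x)\le M+\sum_k\chi(U_k(t)-x)$. The last sum has the law of a sum of independent $[0,1]$-valued variables, and its mean is at most $F_t^\chi(x)$. Hence
$$\mathbb E\big(H_t^\chi(x)-F_t^\chi(x)\big)^+\le M+F_t^\chi(x)^{1/2}.$$
It remains to compare the means. With $u_r(z)=\mathbb E\chi(z+G(r)-x)$, Itô's formula gives
$$\mathbb EH_t^\chi(x)-F_t^\chi(x)=\int_0^t\mathbb E\sum_{k\le M}(\mathcal L_k-\mathcal L)u_{t-s}(Y_k(s))\,ds.$$
The functions $\chi',\chi''$ are bounded and compactly supported, and the density of $G(r)$ is at most $Cr^{-1/2}$. Therefore $|u_r'(z)|+|u_r''(z)|$ is bounded both by $C_\chi r^{-1/2}$ and by $C_\chi e^{\psi(\mu)r-\mu(z-x)}$. By Taylor's formula, the same two bounds hold for $|(\mathcal L_k-\mathcal L)u_r(z)|$. ∎

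In the next lemma we fix $\chi$ with $\varepsilon=1$ and put
$$\Lambda_t(x)=\log\big(1+H_t^\chi(Y_1(t)+x)\big).$$
The constant $C$ does not depend on the initial configuration.

**Lemma 3.3.** *Let $b\ge0$. Each of the following statements holds with probability at least $1-Ce^{-b/2}$.*

(a) *Given $1\le r\le\sqrt t$, for all $0<x\le x'\le r$,*
$$\Lambda_t(x)\le\frac x{x'}\Lambda_t(x')+\log r+b+C.$$

(b) *For all $2\le x\le x'\le\sqrt t/2$,*
$$\frac{\Lambda_t(x)}x\le\frac{\Lambda_t(x')}{x'}+C\,\frac{b+\log x}x.$$

(c) *Given $y$ of growth rate $0$, $\eta\in(0,1)$ and $t\ge t_0(y,\eta)$, for all $x\ge2$,*
$$\Lambda_t(x)\le\eta x+C(b+\log x).$$

*Proof.* (a) Put $s=r^2$ and $R=re^b$. Condition on the configuration at time $t-s$, and let $F$ be the function $F_s^\chi$ computed from it. For $j\ge0$ choose $z_j$ with $F(z_j)=2^jR$, whenever this value is attained. By Lemma 3.2,
$$\mathbb P\big(|H_t^\chi(z_j)-2^jR|>2^{j-1}R\big)\le C2^{-j/2}e^{-b/2}.$$
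Suppose that none of these events occurs. Both $H_t^\chi$ and $F$ are nondecreasing and bounded by the number of particles. It follows that
$$\big|\log(R+H_t^\chi(z))-\log(R+F(z))\big|\le\log4\qquad\text{for all }z\in\mathbb R.\tag{3.3}$$
By (3.2), the function $h(x)=\log(R+H_t^\chi(Y_1(t)+x))$ is then within a constant of a convex function on $[0,r]$. Moreover, $h(0)=\log R$ and $\Lambda_t\le h\le\Lambda_t+\log R$. The convexity inequality at the points $0,x,x'$ gives (a).

(b) Apply (a) with $r=2^j$ and with $b+j$ in place of $b$, for all $j\ge1$ with $2^j\le\sqrt t$. This proves the claim when $x'\le2x$. For general $x'$, sum these inequalities along $x,2x,4x,\ldots,x'$.

(c) By (b) it suffices to treat $x\ge\sqrt t/2$. Use (3.3) with $s=t$, and let $g=\log(1+F_t^\chi)$. The increments of $\log(R+F_t^\chi)$ are at most those of $g$. Therefore
$$\Lambda_t(x)\le\log\sqrt t+b+C+g(Y_1(t)+x)-g(Y_1(t)).$$
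For a suitable constant $K$ and large $t$, we have $Y_1(t)\le y_1+G_1(t)\le K(t+b)$ with probability at least $1-e^{-b}$.

Let $\eta'>0$ be small. By (3.1) with a small $\lambda$, we have $0\le g(z)\le\eta'(t+z^+)$ for large $t$. If $x+b\ge t$, this bounds the increment of $g$ by $C\eta'(x+b)$. If $x+b<t$, only points $z\le(2K+1)t$ are involved. At such points, (3.2) applied on $[z,z+t\sqrt{\eta'}]$ gives $g'(z)\le C\sqrt{\eta'}$. In both cases the increment is at most $\eta(x+b)$ when $\eta'$ is small enough. ∎

The last lemma of this section prevents the lowest particles from escaping to the left. Let $v_*=\inf_kS_k/k\le0$.

**Lemma 3.4.** *Let $y\in W_\lambda$ with $\lambda<a^*$, and let $u<v_*$. Suppose that $\ell$ is a Lipschitz function with $\ell'\le u$ and*
$$\sup_{t\ge0}\int e^{-\lambda(x-\ell(t))^+}\,dF_t(x)<\infty.$$
*Then $\sup_t\mathbb Ee^{-\mu(Y_1(t)-\ell(t))}<\infty$ for all sufficiently small $\mu>0$.*

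*Proof.* We prove a bound for the $N$-systems which is uniform in $N$. Let $\mu\le\lambda$ be small. Put $\phi(x)=e^{-\mu x}$ for $x\le0$ and $\phi(x)=((1-\mu x/2)^+)^2$ for $x\ge0$. This function is convex and $C^1$ with a locally bounded second derivative, which suffices for Itô's formula. It satisfies $\phi(x)\le e^{-\mu x}$ and $-\phi'\ge\mu\phi$.

Set $x_k=Y_k-\ell$ and $V=\sum_k\phi(x_k)$. The weights $w_k=-\phi'(x_k)$ are nonnegative and nonincreasing in $k$. Summation by parts gives $\sum_k\delta_kw_k\ge v_*\sum_kw_k$. The first order terms in the drift of $V$ are thus at most $-\mu(v_*-u)V$.

The remaining term $\mathcal L_k\phi(x)-\delta_k\phi'(x)$ is at most $C\mu^2\phi(x)$ for $x\le0$, where $\phi$ touches $e^{-\mu x}$ from below. For $x>0$ it is at most $C_{\lambda,\mu}e^{-\lambda x}$. So for small $\mu$ the drift of $V$ is at most
$$-\tfrac12\mu(v_*-u)V+C_{\lambda,\mu}\sum_ke^{-\lambda x_k^+}.$$
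The last sum has bounded expectation, by $Y_{M+k}\ge U_k$ and the hypothesis. Hence $\mathbb EV$ is bounded. Finally, $e^{-\mu x_1}\le1+V$. ∎

The hypothesis holds for $\ell(t)=ut$ whenever $u\le v(\lambda)$. Letting $\lambda\downarrow a$, we conclude for every $y\in W$ of growth rate $a$ that
$$\mathbb P(Y_1(t)\le ut)\to0\qquad\text{for all }u<\min(v_*,v(a)).\tag{3.4}$$

## 4. Invariant distributions and convergence

In this section a *test function* is a bounded Lipschitz function of finitely many coordinates, and $P_t$ is the semigroup of $Z$. Note that $y$ has growth rate $a$ if and only if $x^{-1}\log H_0(x)\to a$.

### 4.1. Positive growth rates

*Proof of Theorem 1.3 for $a>0$.* Write $v=v(a)$, and note that $v<v_*$. Fix $u\in(v,v_*)$ and $a<\lambda_1<\lambda_2<\lambda_3<a^*$. Constants may now depend on $y$ and on these numbers.

(1) We first determine the shape of $F_t$. For $w>-\psi'(a)$ we have
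$$t^{-1}\log F_t(wt)\to aw+\psi(a).$$
The upper bound follows from (3.1) with $\lambda\downarrow a$. The lower bound follows from Cramér's theorem and
$$F_t(wt)\ge H_0\big((w+\psi'(a))t\big)\,\mathbb P\big(G(t)\le-\psi'(a)t\big).$$
By (3.2), these functions of $w$ become convex after adding $w^2/(2\sigma^2)$. Their derivatives therefore converge as well, that is, $(\log F_t)'(wt)\to a$ locally uniformly in $w>-\psi'(a)$.

Define $\ell_0(t)$ by $F_t(\ell_0(t))=1$. Since $v>-\psi'(a)$ and $av+\psi(a)=0$, we get $\ell_0(t)/t\to v$ and $F_t(\ell_0(t)+x)\to e^{ax}$. Moreover, $F_t(\ell_0(t)+x)\le e^{\lambda_1x}$ for large $t$ and all $x\ge0$. For $x\le Kt$ this follows from the convergence of the derivatives. For $x>Kt$ with $K$ large, it follows from (3.1) with $\lambda\in(a,\lambda_1)$. Consequently,
$$F_{t+s}(\ell_0(t)+x)=\mathbb EF_t(\ell_0(t)+x-G(s))\to e^{a(x-vs)},$$
uniformly for $s\in[0,1]$ and bounded $x$.

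Let $\ell$ interpolate $\ell_0$ linearly between large integers, and continue it back to time $0$ with slope $v$. Then $\ell'\le u$, $\ell'(t)\to v$, and
$$F_t(\ell(t)+x)\to e^{ax},\qquad F_t(\ell(t)+x)\le Ce^{\lambda_1x}\quad(t,x\ge0).$$

(2) Lemma 3.4 applies with $\lambda=\lambda_2$. Choose $\mu<a/2$ so small that also $\psi(\mu)+\mu u<0$. The error $\mathcal E$ in Lemma 3.2 at the point $\ell(t)+x$ is then at most $C_\chi e^{\mu x}$. Hence
$$\limsup_{t\to\infty}\mathbb E\big|H_t^\chi(\ell(t)+x)-c_\chi e^{ax}\big|\le C_\chi e^{ax/2},\qquad x\ge0,\tag{4.1}$$
where $e^{-a\varepsilon}\le c_\chi\le1$.

Put $\widetilde Y(t)=Y(t)-\ell(t)$. Its coordinates are tight from below by Lemma 3.4 and from above by (4.1). The sum $\sum_ke^{-\lambda_2\widetilde Y_k(t)^+}$ has bounded expectation, so $\Phi_{\lambda_2}(\widetilde Y(t))$ is tight. Thus $\widetilde Y(t)$ is tight in $W_{\lambda_3}$ as $t\to\infty$.

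Let $y_k^a=a^{-1}\log k$. The bound (4.1) passes to every limit point $\rho$. Apply Markov's inequality, sum over large $x\in\varepsilon\mathbb N$, and take $\varepsilon$ small. We find, for every $\eta>0$, numbers $k_0$ and $K$ such that all limit points give probability at least $1-\eta$ to the set
$$\mathcal C=\{z:\ |z_k-y^a_k|\le\eta\text{ for }k>k_0,\ \ |z_k-y^a_k|\le K\text{ for }k\le k_0\}.$$
In particular, $z_k-y_k^a\to0$ almost surely under $\rho$.

(3) Let $\widetilde P_T$ be the semigroup of $Y(T)-vT$, and let $f$ be a test function. For $z\in\mathcal C$ put $z_k'=\operatorname{med}(z_k-\eta,y_k^a,z_k+\eta)$. This configuration is ordered, and it satisfies $\|z-z'\|_\infty\le\eta$ and $\|z'-y^a\|_2\le K\sqrt{k_0}$. Lemmas 2.1(a) and 2.2 give
$$|\widetilde P_Tf(z)-\widetilde P_Tf(y^a)|\le C_f\big(\eta+K\sqrt{k_0/T}\big).$$
Suppose that $\rho$ is the limit along times $t_j$. A subsequence of $t_j-T$ yields a limit point $\rho'$. Since $\ell(t)-\ell(t-T)\to vT$, we have $\rho=\rho'\widetilde P_T$. Letting $T\to\infty$ and then $\eta\to0$, we obtain
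$$\rho(f)=\lim_{T\to\infty}\widetilde P_Tf(y^a).$$
So the limit point is unique and does not depend on $y$, and $\rho=\rho\widetilde P_T$ for all $T$. The law $\pi_a$ of the gaps under $\rho$ is therefore invariant and is concentrated on growth rate $a$. The statement on $Y_1(t)/t$ follows from $\ell(t)/t\to v$. ∎

### 4.2. Growth rate zero

Here we assume $0\in I$, that is, $S_k>0$ for all $k$. We first show that the gaps forget any initial condition in the class
$$\mathcal P_\kappa=\{y:\ y_1=0,\ k^{4/5}-\kappa\le y_k\le\kappa k^3\text{ for all }k\}.$$

**Proposition 4.1.** *For every $\kappa$ and every test function $f$,*
$$\sup_{y,y'\in\mathcal P_\kappa}|P_tf(y)-P_tf(y')|\to0\qquad(t\to\infty).$$

*Proof.* We can compare both configurations with $y+y'\in\mathcal P_{2\kappa}$. So we may assume that $y'_k-y_k$ is nondecreasing in $k$. Let $f$ depend on the first $K\ge M$ coordinates.

All estimates are uniform over $\mathcal P_\kappa$, with constants depending on $\kappa$. "With high probability" refers to $t\to\infty$. Statements about $Y$ alone apply to $Y'$ as well. We use the scales
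$$N=\lceil t^{0.95}\rceil,\quad T=t^{0.02},\quad\mu=T^{-1/8},\quad n=\lceil\mu^{-1/2}\rceil,\quad\tau=n^{3/2},\quad J=\log^2t.$$

(1) We pass to finite systems. Lemma 2.3(a), with $\lceil s^{1/4}\rceil$ in place of $n$, gives
$$\mathbb E\sup_{r\le s}\|Y^N(r)-y\|_\infty\le Cs^{3/4},\qquad T\le s\le2t.\tag{4.2}$$
Thus $Y_K^N$ stays below $t^{0.755}$ up to time $t$ with high probability. On the other hand, $y_k\ge k^{4/5}-\kappa\ge t^{0.76}-\kappa$ for $k>N$. By Lemma 3.1 with $\lambda=t^{-1/2}$, it suffices to prove the claim for the $N$-systems. From now on, $Y$ and $Y'$ denote these systems, with the same driving processes.

(2) We randomize the time. Let $s\le2T$. By the Markov property at time $s$, Lemma 2.2 and (4.2), the laws of $Y(t+s)$ and $Y(t)$ are at total variation distance at most $C\sqrt{N/t}\,T^{3/4}$, which tends to zero. It is therefore enough to compare the two systems at time $\vartheta+\tau$, where $\vartheta$ is an independent uniform point of $[t,t+T]$. Below, quantities without a time argument are evaluated at $\vartheta$.

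The function $m_\lambda$ is $1$-Lipschitz for the supremum norm. The same argument, with Lemma 2.1(a) in place of Lemma 2.2, gives
$$|\mathbb Em_\lambda(Y(t+T))-\mathbb Em_\lambda(Y(t))|\le CT^{3/4}.$$
Dividing by $T$ and using (2.4), we obtain
$$|\mathbb E\mathcal Am_\lambda(Y)|\le C\mu^2,\qquad\mathbb Eq_1^\lambda(Y)\le C\lambda,\qquad\mu\le\lambda\le\lambda_0/4.\tag{4.3}$$
Next, apply Lemma 3.3(a) at the point $x+1$, with $r=x'=(x+1)\log t$ and $b=\log\log t$. Since $\Lambda_\vartheta\le\log t$, for any given $x\in[1,t^{1/3}]$ we have
$$H_\vartheta(Y_1+x)\le Cx\log^2t\qquad\text{with high probability}.\tag{4.4}$$

(3) We show that the lowest $n$ particles of the two systems are almost translates of each other. Write $q=q^\mu(Y)$, $q'=q^\mu(Y')$ and $D=Y'-Y$. Let $\mathcal G$ be the event that $J(2t)\le J$ and that $Y_M-Y_1$ and $Y'_M-Y'_1$ are at most $2J$. By Assumption 1.1(a) and (2.7), $\mathbb P(\mathcal G^c)$ decays faster than any power of $t$.

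On $\mathcal G$ we have $\sum_k\delta_kq_k=\gamma q_1(1+O(\mu J))$. Hence (2.4) and (4.3) give
$$\gamma\,\mathbb Eq_1=-v(\mu)+O(\mu^2J),\qquad\gamma\,\mathbb Eq'_1=-v(\mu)+O(\mu^2J).\tag{4.5}$$
Put $h=(D_n-D_1)^+$. On $\mathcal G$, Lemma 2.1(b) shows that $D_k-D_1+J\ge h1_{\{k\ge n\}}$ for all $k$. Since $q_1/q_1'=\sum_kq_ke^{-\mu(D_k-D_1)}$ and $\sum_{k\ge n}q_k\ge(1-nq_1)^+$, it follows that
$$q_1'-e^{-\mu J}q_1\ge q_1'\,(1-e^{-\mu h})\,(1-nq_1)^+\ge0\qquad\text{on }\mathcal G.\tag{4.6}$$
By (4.5), the expectation of the left-hand side over $\mathcal G$ is at most $C\mu^2\log^2t$.

With high probability $nq_1\le1/2$, by (4.3). With high probability also $q_1'\ge c\mu/\log^3t$, by (4.4) with $x=\mu^{-1}\log t$. If these two bounds hold and $h>\log^6t$, then the middle term of (4.6) is at least $c\mu^2\log^3t$. By Markov's inequality, $h\le\log^6t$ with high probability. Using Lemma 2.1(b) once more, we conclude that
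$$\max_{k\le n}|D_k-D_1|\le2\log^6t\qquad\text{with high probability}.\tag{4.7}$$

(4) At time $\vartheta$ we remove all but the lowest $n$ particles from both systems, and run the resulting $n$-systems for time $\tau$. By (4.7) and Lemma 2.2, the laws of their gaps at the final time are at total variation distance at most $C\sqrt{n/\tau}\,\log^6t+o(1)$. This tends to zero. It remains to show that the removal has a negligible effect on $f$.

Let $n_1=\lceil n^{3/4}\rceil$ and $\lambda=1/(n_1\log t)$. If $Y_{n_1}-Y_1>n_1\log^3t$, then $1/q_1^\lambda\le n_1+Ne^{-\log^2t}\le2n_1$. By (4.3), this has probability at most $C/\log t$. Now apply Lemma 2.3(a) to the $n$-system, with $n_1$ in place of $n$. With high probability, its $K$th particle stays below $Y_1(\vartheta)+2n^{4/5}$ for time $\tau$.

By (4.4), with high probability all removed particles lie above $Y_1(\vartheta)+n/\log^3t$. For $\lambda=\tau^{-1/2}$, the right-hand side in Lemma 3.1 is then at most
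$$Cn^{3/4}N\exp\big(-n^{1/4}/(2\log^3t)\big),$$
which tends to zero. ∎

*Proof of Theorem 1.3 for $a=0$.* We show that all limit points of $Z(t)$ are essentially carried by one class $\mathcal P_\kappa$. The constants below do not depend on $y$, $x$ or $n$.

(1) By Lemma 3.3(c), $\Phi_\lambda(Z(t))$ is tight as $t\to\infty$, for every $\lambda>0$. Fix $x\ge2$. Combine parts (a) and (c) of that lemma, with $r=x'=x^{1.1}$, $b=0.1\log x$ and $\eta=1/x'$. This gives
$$\limsup_{t\to\infty}\mathbb P\big(H_t^\chi(Y_1(t)+x)>Cx^{6/5}\big)\le Cx^{-1/20}.\tag{4.8}$$

(2) Fix $n\ge n_0$, and let $\mu$ and $Q$ be as in Lemma 2.3(b). The integrated drift inequality for $\mathbb EQ^\theta$ with $\theta<1$ passes to the infinite system. Indeed, $Q$ and $\Gamma$ are $d_\mu$-continuous, and the bound $\mathbb EQ(t)\le e^{Ct}Q(0)$ provides uniform integrability.

Let $b_t$ be the smallest $b\ge0$ for which the inequality in Lemma 3.3(c) holds with $\eta=\mu/4$. For large $t$ we have $\mathbb P(b_t>b)\le Ce^{-b/2}$ for all $b$. Since $\mu=c_1n^{-2}$,
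$$H_t(Y_1(t)+x)\le\Xi e^{\mu x/2}\quad\text{for all }x\ge0,\qquad\text{where }\Xi=(ne^{b_t})^{C}.$$
It follows that $\Phi_\mu(Z(t))\le2\Xi$ and $\sum_{k>n}q_k\le2\Xi e^{-\mu Z_n(t)/2}$. If (2.6) fails, then $e^{\mu Z_n(t)/2}\le8n\Xi$, and therefore
$$Q\le ne^{\mu Z_n(t)}\Phi_\mu(Z(t))\le(ne^{b_t})^{C_2}$$
for a constant $C_2\ge1$. Take $\theta=1/(4C_2)$. For large $t$, Lemma 2.3(b) yields, in integrated form,
$$\frac d{dt}\mathbb EQ^\theta\le-cn^{-4}\,\mathbb EQ^\theta+Cn^{1/4}.$$
Hence $\limsup_t\mathbb EQ^\theta\le Cn^5$. Since $Q\ge e^{\mu Z_n}$, we obtain
$$\limsup_{t\to\infty}\mathbb P(Z_n(t)>n^3)\le Cn^5e^{-cn}.\tag{4.9}$$

(3) By steps (1) and (2), $Z(t)$ is tight in every $W_\lambda$ as $t\to\infty$. The bounds (4.8) and (4.9) pass to every limit point $\rho$. Summing them over dyadic $x$ and over $n$, and using $5/6>4/5$, we see that $\inf_\rho\rho(\mathcal P_\kappa)\to1$ as $\kappa\to\infty$.

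As in Section 4.1, for every $T$ each limit point has the form $\rho=\rho'P_T$, where $\rho'$ is another limit point. Let $y_k^0=k-1$. Proposition 4.1 gives
$$\rho(f)=\lim_{T\to\infty}P_Tf(y^0)$$
for all test functions $f$. Thus there is a single limit point $\pi_0$, which does not depend on $y$. It is invariant. It is carried by $\bigcup_\kappa\mathcal P_\kappa$, and hence by configurations of growth rate $0$.

Finally, (2.2) gives $\limsup_t Y_1(t)/t\le\gamma/k$ almost surely for every $k\ge M$. Together with (3.4), where now $v_*=0$, this shows that $Y_1(t)/t\to0$ in probability. ∎

### 4.3. Classification of the invariant distributions

*Proof of Theorem 1.2.* The laws $\pi_a$, $a\in I$, were constructed above. They depend measurably on $a$, being limits of the laws $P_t(y^a,\cdot)$, and their mixtures are invariant. Conversely, let $\pi$ be an invariant distribution on $W$, and start the system from $\pi$.

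(1) We show that the growth rate exists almost surely. The bound in Lemma 3.3(b) is uniform in the initial configuration, and the law of $\Lambda_t$ does not depend on $t$. Letting $t\to\infty$, we see that with probability at least $1-Ce^{-b/2}$,
$$\frac{\Lambda_0(x)}x\le\frac{\Lambda_0(x')}{x'}+C\,\frac{b+\log x}x\qquad\text{for all }2\le x\le x'.$$
Since $b$ is arbitrary, $\limsup_{x}\Lambda_0(x)/x\le\liminf_{x}\Lambda_0(x)/x$ almost surely. Hence $\pi$-almost every $z$ has a growth rate $a(z)$. It is smaller than $a^*$, because $z\in W$.

(2) We show that $a(z)\in I$ almost surely. This is clear if $0\in I$, since then $I=[0,a^*)$. Otherwise some $S_j$ is nonpositive. In that case $v_*=S_k/k$ for some $k$, and $I=\{a\in[0,a^*):v(a)<v_*\}$.

The nondecreasing process $A_k$ has stationary increments. By the ergodic theorem, $A_k(t)/t$ converges almost surely to some $p\in[0,\infty]$, and $A_k$ vanishes identically almost surely on $\{p=0\}$. Write $\Delta_j$ for the increment over $[j,j+1]$. By (2.1),
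$$2\Delta_jA_k\ge\Delta_jG_k-\Delta_jG_{k+1}-\big(Y_{k+1}(j)-Y_k(j)\big).$$
The gap on the right is stationary, so almost surely it is bounded along a subsequence. The Brownian increments are nondegenerate and independent of the past. By the conditional Borel–Cantelli lemma, the right-hand side is positive infinitely often. Hence $p>0$ almost surely, and (2.2) gives
$$\limsup_{t\to\infty}Y_1(t)/t\le v_*-p/k<v_*.$$
By (3.4), this cannot hold almost surely for an initial configuration $z$ with $v(a(z))\ge v_*$. Thus $a(z)\in I$ for $\pi$-almost every $z$.

(3) By invariance, Theorem 1.3 and dominated convergence,
$$\pi(f)=\lim_{t\to\infty}\int P_tf(z)\,\pi(dz)=\int\pi_{a(z)}(f)\,\pi(dz)$$
for every test function $f$. So $\pi$ is a mixture of the $\pi_a$. Since $\pi_a$ is concentrated on growth rate $a$, the mixing measure must be the law of $a(z)$ under $\pi$. This proves (b) and the uniqueness in (a). ∎
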